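\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\sS{\mathcal S}
\def\zs{\mathcal Z_{\mathcal S}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\hrk{\operatorname{hrk}}
\def\rhrk{\operatorname{\widetilde{hrk}}}
\def\Tor{\operatorname{Tor}}
\def\tW{\widetilde W}

\begin{document}

\title{Free torus actions just above the toral rank bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
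The toral rank conjecture predicts that a space with an almost free
$T^r$-action has total Betti number at least~$2^r$. Among
moment-angle complexes of simplicial posets this value is isolated:
nothing lies between $2^r$ and $\frac32\cdot2^r$. We show that on
manifolds there is no such gap. For large $r$ we construct closed
simply connected manifolds with a free smooth $T^r$-action which do
not have the homology of a product of spheres, and whose total Betti
number exceeds $2^r$ by an exponentially small fraction, over all
fields of characteristic other than~$2$ at once. So the bounds
conjectured by Halperin, and by Carlsson at odd primes, cannot be
stable. The conjectures themselves are not decided here.
\end{abstract}

\maketitle

\section{Introduction}
Halperin's \emph{toral rank conjecture}~\cite{halp85} says that the
rational homology of a finite complex with an almost free action of
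the torus $T^r$ has total dimension at least~$2^r$. \emph{Carlsson's
conjecture}~\cite{carl86} is the same inequality for free actions of
$(\Z/p)^r$ and homology modulo~$p$. Products of $r$ odd-dimensional
spheres attain both bounds. VandeBogert~\cite{vand26} has recently
proved Carlsson's conjecture for $p=2$. For tori and for odd primes
the problem is open.

Moment-angle complexes are a natural test family. Halperin's
inequality for their standard torus actions is due to
Cao--L\"u~\cite{ca-lu12} and Ustinovsky~\cite{usti11} for simplicial
complexes, and was extended to simplicial posets by
L\"u--Panov~\cite{lu-pa11}. In this family much more is true. The
homology is the $\Tor$ of a face ring, and Boocher and
Seiner~\cite{bo-se18}, continuing work of Charalambous, Evans and
Miller~\cite{c-e-m90}, proved that a monomial ideal which is not a
complete intersection exceeds the bound by a factor of at
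least~$3/2$. We check that this gap persists for simplicial posets
(Corollary~\ref{gap}). Together with Walker's theorem~\cite{walk17}
that only complete intersections attain the corresponding bound for
modules, this suggests that the toral rank inequality might be
\emph{stable}: a space whose homology rank is close to $2^r$ should
have the homology of a product of spheres.

We show that this is false, even for free smooth actions on closed
simply connected manifolds. For each $r$ we construct such a manifold
$X$ with
\[
  \dim H_*(X;k)=2^r\Bigl(1+2\bigl(\tfrac{63}{64}\bigr)^{\lfloor r/8\rfloor}\Bigr)
\]
for every field $k$ of characteristic other than~$2$
(Theorem~\ref{main}). Over $\Q$ the excess over $2^r$ can be made
positive and less than $4\cdot1.961^r$. The ratios of the homology
rank to $2^r$ are dense in $[1,\infty)$ (Corollary~\ref{dense}).

The algebraic input is due to Iyengar and Walker~\cite{iy-wa18}. They
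disproved the algebraic forms of the two conjectures by taking the
cone of multiplication by a symplectic form on an exterior algebra.
Their complexes do not themselves come from free actions on spaces,
see~\cite{iy-wa18} and R\"uping--Stephan~\cite{ru-st22}. Our
observation is that they do occur, together with their duals, as the
\emph{excess} of the homology of a manifold over that of a product of
spheres. We first realise them by torus spaces with one fixed point.
We then replace this point by a product of spheres of large
dimension, and use the remaining cells as instructions for surgery
(Theorem~\ref{absorb}). The surgery is the classical one below the
middle dimension~\cite[Ch.~1]{wall99}. Rationally the method applies
to every finite semifree module over $H_*(T^r)$
(Corollary~\ref{allmod}).

Removing the fixed point costs exactly $2^r$. For this reason all our
manifolds satisfy Halperin's and Carlsson's inequalities, and we
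neither prove nor disprove either conjecture.

Throughout, $k$ is a field and $T=T^r$. We write
$\hrk_kX=\sum_i\dim H_i(X;k)$ for the \emph{homology rank} of~$X$, and
$\rhrk_kX$ for the same sum in reduced homology. Homology without
specified coefficients is integral.

\section{Moment-angle complexes}
Let $\sS$ be a simplicial poset of rank $n$ on $m$ vertices, and let
$V(\sigma)$ be the vertex set of $\sigma\in\sS$. Stanley's \emph{face
ring} $k[\sS]$ has generators $v_\sigma$ and relations $v_{\hat0}=1$
and
\begin{equation}\label{rel}
  v_\sigma v_\tau=v_{\sigma\wedge\tau}\sum_{\eta\in\sigma\vee\tau}v_\eta,
\end{equation}
where $\sigma\vee\tau$ is the set of minimal common upper bounds. It
is a finitely generated module over $P=k[v_1,\ldots,v_m]$. By
\cite[Th.~3.5, Cor.~4.3]{lu-pa11}, the moment-angle complex $\zs$ has
\[
  H^*(\zs;k)\cong\Tor^P(k[\sS],k),
\]
and the largest subtorus of $T^m$ acting almost freely on it has
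dimension $r=m-n$.

\begin{proposition}\label{poset}
If $\sS$ is not a simplicial complex, then $\hrk_k\zs\ge2^{r+1}$.
\end{proposition}
\begin{proof}
For a set $I$ of vertices put $v^I=\prod_{i\in I}v_i$ and $\mathfrak
p_I=(v_i\colon i\notin I)\subset P$. Induction on $|I|$
using~\eqref{rel} gives $v^I=\sum_{V(\sigma)=I}v_\sigma$. Distinct
elements with the same vertex set have no common upper bound, so the
terms of this sum have pairwise zero products. Hence the elements
$e_\sigma=v_\sigma/v^I$ with $V(\sigma)=I$ are orthogonal idempotents
with sum $1$ in $k[\sS]_{\mathfrak p_I}$.

Since $\sS$ is not a simplicial complex, we can choose $I$ which is
the vertex set of at least two elements. Total Betti numbers do not
increase under localisation. It is therefore enough to show that each
summand $e_\sigma k[\sS]_{\mathfrak p_I}$ has total Betti number at
least~$2^r$.

Choose a maximal element $\rho\ge\sigma$, put $J=V(\rho)$, and
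localise further at $\mathfrak p_J\subset\mathfrak p_I$. If
$\tau\ne\sigma$ has vertex set $I$, then $v_\tau v_\rho=0$. So
$e_\sigma e_\rho=e_\rho$, and $e_\rho k[\sS]_{\mathfrak p_J}$ is a
direct summand of $e_\sigma k[\sS]_{\mathfrak p_J}$. It is nonzero,
because the restriction $k[\sS]\to P/\mathfrak p_J$ to the simplex
$\rho$ sends $v_\rho$ to~$v^J$. It is annihilated by $\mathfrak p_J$,
because $\rho$ is maximal. Thus it is a nonzero vector space over the
residue field of $P_{\mathfrak p_J}$, and its total Betti number is at
least $2^{m-|J|}\ge2^r$.
\end{proof}

\begin{corollary}\label{gap}
For every simplicial poset, either $\hrk_k\zs=2^r$ or
$\hrk_k\zs\ge\frac32\cdot2^r$.
\end{corollary}
\begin{proof}
By Proposition~\ref{poset} we may assume that $\sS$ is a simplicial
complex. Then $k[\sS]$ is the quotient of $P$ by a monomial ideal of
height~$r$. If this ideal is generated by a regular sequence, the
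Koszul resolution gives~$2^r$. Otherwise the total Betti number is at
least $2^r+2^{r-1}$ by~\cite[Th.~1.1]{bo-se18}.
\end{proof}

\begin{remark}
The proof of \cite[Prop.~4.5]{lu-pa11} uses a section of the folding
map from $|\sS|$ to the underlying simplicial complex. Such a section
need not exist. Slitting the boundary of a tetrahedron along one edge
gives a simplicial cell decomposition of a disc which folds
onto~$S^2$. The argument above does not use the folding map, and so
confirms the bound $\hrk_k\zs\ge2^r$ stated in~\cite{lu-pa11}.
\end{remark}

\section{Based torus complexes}
The obstruction to realising the complexes of Iyengar and Walker
disappears if one fixed point is allowed.

\begin{definition}
A \emph{based $T$-complex} is a $T$-space $M$ obtained from a fixed
point $*$ by attaching, one after another, finitely many cells
$T\times D^j$ with $j\ge3$ along equivariant maps. Its
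\emph{dimension} is the largest of the numbers $j+r$.
\end{definition}

Each attaching map is the equivariant extension of an ordinary map
from $S^{j-1}$. A based $T$-complex of dimension $\ell$ is simply
connected, and its reduced homology and cohomology lie in degrees
$3,\ldots,\ell$. A wedge of based $T$-complexes is again one. If $M$
is a based $T$-complex and $M'$ is a based $T'$-complex, then $M\wedge
M'$ is a based $(T\times T')$-complex, and
\begin{equation}\label{kunneth}
  \rhrk_k(M\wedge M')=\rhrk_kM\cdot\rhrk_kM'.
\end{equation}
The complex with a single cell is $T_+\wedge S^j$, and its reduced
homology rank is~$2^r$.

\begin{construction}\label{cone}
Let $T=T^{2n}$. Its Pontryagin ring is the exterior algebra
$\Lambda=\Lambda[a_1,b_1,\ldots,a_n,b_n]$. Put
$\omega=a_1b_1+\cdots+a_nb_n$.

The space $T^2_+\wedge S^3$ is homotopy equivalent to $S^3\vee S^4\vee
S^4\vee S^5$, so its top homology class is spherical. Using the $n$
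coordinate subtori with fundamental classes $a_ib_i$ and adding in
$\pi_5$, we get a map $S^5\to T_+\wedge S^3$ whose Hurewicz image is
$\omega\otimes[S^3]$. Its equivariant extension
\[
  T_+\wedge S^5\longrightarrow T_+\wedge S^3
\]
induces a $\Lambda$-linear map in reduced homology, which is therefore
multiplication by~$\omega$. Let $M_n$ be the mapping cone. It is a
based $T^{2n}$-complex with two cells, and
\begin{equation}\label{kerom}
  \rhrk_kM_n=2\dim\ker(\omega\colon\Lambda\otimes k\to\Lambda\otimes k).
\end{equation}
\end{construction}

The next computation is the one made in~\cite{iy-wa18}. We include it
for completeness.

\begin{lemma}\label{lef}
We have $\rhrk_kM_n=\binom{2n+2}{n+1}$ if $k$ has characteristic~$0$,
and also if $n=4$ and $k$ has characteristic other than~$2$.
\end{lemma}
\begin{proof}
Sort the monomials of $\Lambda$ according to the indices $i$ for which
exactly one of $a_i,b_i$ occurs, and according to which one occurs.
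This splits $\Lambda\otimes k$ into $\omega$-invariant summands. A
summand with $n-s$ such indices has a basis indexed by the subsets of
an $s$-element set. A subset of size $t$ has degree $n-s+2t$, and
$\omega$ sends it to the sum of the subsets of size $t+1$
containing it.

In characteristic $0$ these maps have maximal rank, since $\omega$ is
the raising operator in the $s$th tensor power of the standard
$\mathfrak{sl}_2$-module. Now let $s\le4$. Apart from single rows and
columns of ones, the matrices are the vertex--edge incidence matrices
of the complete graphs on $3$ and $4$ vertices and their transposes.
These graphs are connected and contain a triangle, so the matrices
have maximal rank whenever $2\ne0$ in~$k$.

In both cases it follows that $\omega$ is injective on elements of
degree $\le n-1$, and maps degree $j$ onto degree $j+2$ for $j\ge
n-1$. Its kernel has dimension
\[
  \sum_{j\ge n-1}\biggl(\binom{2n}j-\binom{2n}{j+2}\biggr)
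  =\binom{2n}{n-1}+\binom{2n}n=\frac12\binom{2n+2}{n+1}.
\]
Now apply~\eqref{kerom}.
\end{proof}

Over $\Q$ there is no restriction on the modules which can be
realised. Call a differential graded module over $H_*(T;\Q)$
\emph{finite semifree} if it has a homogeneous basis $e_1,\ldots,e_t$
such that each $de_i$ lies in the submodule generated by
$e_1,\ldots,e_{i-1}$.

\begin{proposition}\label{realise}
For every finite semifree module $L$ over $H_*(T;\Q)$ there is a based
$T$-complex $M$ with $\widetilde H_*(M;\Q)\cong H_*(L)$, up to a shift
of degrees.
\end{proposition}
\begin{proof}
After an even shift, the degrees of all $e_i$ lie in $[a,2a-1]$ for
some $a\ge3$. Give $T$ the product cell structure coming from
$S^1=e^0\cup e^1$. The multiplication is cellular, and the rational
cellular chains form the algebra $H_*(T;\Q)$ with zero differential.
Suppose that the cells of a based $T$-complex are attached along
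cellular maps of spheres. Then it has a product cell structure for
which the action is cellular, and its reduced cellular chains form a
finite semifree module with one generator for each cell $T\times D^j$.

Assume that an $(a-1)$-connected complex $M'$ of this kind realises
the submodule generated by $e_1,\ldots,e_{i-1}$. The cycle $de_i$ has
degree at most $2a-2$. By the rational Hurewicz theorem, a nonzero
multiple of its class is represented by a cellular map of a sphere
to~$M'$. Attach a cell $T\times D^{\deg e_i}$ along this map.
Rescaling $de_i$, or changing it by a boundary, does not change the
isomorphism class of the extended module. So the new complex realises
the submodule generated by $e_1,\ldots,e_i$, and it is still
$(a-1)$-connected.
\end{proof}

\section{Free torus actions}
We now remove the fixed point.

\begin{theorem}\label{absorb}
Let $M$ be a based $T^r$-complex of dimension $\ell$, where $r\ge1$,
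and let $N>\ell$. Put $X_0=(S^{2N+1})^r$. There is a closed simply
connected smooth manifold $X$ of dimension $D=(2N+1)r$, with a free
smooth $T^r$-action, such that with any coefficients
\[
  H_j(X)\cong H_j(X_0)\oplus\widetilde H_j(M)\oplus\widetilde H^{D-j}(M)
\]
for all~$j$. In particular, $\hrk_kX=2^r+2\,\rhrk_kM$ for every
field~$k$.
\end{theorem}
\begin{proof}
The manifold $X_0$ is a principal $T$-bundle over $Y_0=(\C P^N)^r$.
Put $d=\dim Y_0=2Nr$, so that $d>2\ell$. Let $V=(\C^{N+1})^r$, with the
$i$th circle of $T$ acting by scalars on the $i$th factor. The tangent
bundle of $Y_0$ is stably isomorphic to $X_0\times_TV$.

Let $*=M^0\subset M^1\subset\cdots\subset M^t=M$, where each term is
obtained from the previous one by attaching one cell. We construct
inductively the following data:
\begin{itemize}
\item[(a)] a manifold $W_i$ obtained from $Y_0\times[0,1]$ by
attaching handles of indices between $3$ and $\ell$ to the upper
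boundary; we denote its upper boundary by $\partial_+W_i$;
\item[(b)] a smooth principal $T$-bundle $\tW_i\to W_i$ extending
$X_0\times[0,1]$, and a stable isomorphism between the tangent bundle
of $W_i$ and $\tW_i\times_TV$;
\item[(c)] an equivariant map $g_i\colon\tW_i\to M^i$ which sends
$X_0=X_0\times0$ to $*$ and induces an isomorphism
$H_*(\tW_i,X_0)\to\widetilde H_*(M^i)$.
\end{itemize}
For $i=0$ take the cylinder and the constant map.

Suppose that the data are given for $i$, and that the next cell
$T\times D^j$ is attached along $\alpha\colon S^{j-1}\to M^i$. Both
$\tW_i$ and $M^i$ are simply connected. Since $X_0$ is $2N$-connected,
(c) shows that $g_i$ is an isomorphism in homology in degrees up
to~$2N$. By Whitehead's theorem there is a map $\widetilde\alpha\colon
S^{j-1}\to\tW_i$ with $g_i\widetilde\alpha\simeq\alpha$.

The dual handles of $W_i$ have indices at least $d+1-\ell>\ell$. So
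the projection of $\widetilde\alpha$ to $W_i$ can be deformed into
$\partial_+W_i$. As $2(j-1)<d$, it can be further deformed to an
embedding, with image $\Sigma$. Lifting these homotopies, we may
assume that $\widetilde\alpha$ is a section of $\tW_i$ over~$\Sigma$.

This section trivialises $\tW_i\times_TV$ over $\Sigma$. By~(b) it
gives a stable trivialisation of the tangent bundle of $W_i$
over~$\Sigma$. Together with the standard stable framing of
$S^{j-1}=\partial D^j$, this stably trivialises the normal bundle of
$\Sigma$ in $\partial_+W_i$. The normal bundle has rank $d-j+1>j$, so
the stable trivialisation is induced by an actual one. Attach a handle
of index $j$ using this framing, and call the result $W_{i+1}$. Extend
the principal bundle by the trivial bundle over the handle, glued by
means of $\widetilde\alpha$. By the choice of framing the stable
isomorphism extends over the handle. This gives (a) and~(b).

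The space $\tW_{i+1}$ has an equivariant deformation retraction onto
$\tW_i\cup(T\times D^j)$, where the cell is attached
along~$\widetilde\alpha$. A homotopy from $g_i\widetilde\alpha$ to
$\alpha$ extends $g_i$ equivariantly over this cell. The resulting map
$g_{i+1}$ induces an isomorphism
\[
  H_*(\tW_{i+1},\tW_i)\longrightarrow H_*(M^{i+1},M^i).
\]
The five lemma gives~(c), and the induction is complete.

Put $\tW=\tW_t$ and let $X$ be the part of its boundary lying over
$\partial_+W_t$. It is a closed smooth manifold of dimension $D$ with
a free $T$-action. Up to homotopy, $\tW$ is obtained from $X$ by
attaching cells of dimension greater than $\ell\ge3$. Hence $X$ is
simply connected.

It remains to compute the homology. The groups $H_j(X_0)$ vanish
unless $2N+1$ divides $j$, while $H_j(\tW,X_0)\cong\widetilde H_j(M)$
vanishes unless $3\le j\le\ell$. The exact sequence of the pair gives
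\begin{equation}\label{homw}
  H_j(\tW)\cong H_j(X_0)\oplus\widetilde H_j(M).
\end{equation}
Since $\tW$ is orientable of dimension $D+1$, Lefschetz duality gives
\[
  H_{j+1}(\tW,X)\cong H^{D-j}(\tW,X_0)\cong\widetilde H^{D-j}(M).
\]
This group vanishes unless $D-\ell\le j\le D-3$. For such $j$, both
$j$ and $j+1$ exceed $\ell$ and lie strictly between $D-(2N+1)$
and~$D$. By~\eqref{homw}, the groups $H_j(\tW)$ and $H_{j+1}(\tW)$ are
then zero. The exact sequence of the pair $(\tW,X)$ now shows that
$H_j(X)\cong\widetilde H^{D-j}(M)$ for $j$ in this range, and that
$H_j(X)\cong H_j(\tW)$ for all other~$j$. This proves the formula.
\end{proof}

\begin{theorem}\label{main}
Let $r\ge1$.
\begin{itemize}
\item[(a)] There is a closed simply connected smooth manifold $X$ with
a free smooth $T^r$-action such that
\[
  \hrk_kX=2^r\Bigl(1+2\bigl(\tfrac{63}{64}\bigr)^{\lfloor r/8\rfloor}\Bigr)
\]
for every field $k$ of characteristic other than~$2$.
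\item[(b)] There is a closed simply connected smooth manifold $X$ with
a free smooth $T^r$-action such that
\[
  2^r<\hrk_\Q X<2^r+4\cdot1.961^r.
\]
\end{itemize}
For large $r$, neither manifold has the homology of a product of
spheres over any of the fields concerned.
\end{theorem}
\begin{proof}
For (a), write $r=8q+s$ with $0\le s<8$. Let $M$ be the smash product
of $q$ copies of $M_4$ and of $T^s_+\wedge S^3$. By Lemma~\ref{lef}
and~\eqref{kunneth},
\[
  \rhrk_kM=252^q\,2^s=2^r\bigl(\tfrac{63}{64}\bigr)^q.
\]
Now apply Theorem~\ref{absorb}.

For (b), write $r=22q+s$ with $0\le s\le21$, and use $M_{11}$ in place
of~$M_4$. We have $\binom{24}{12}=2704156<1.961^{22}$ and
$(2/1.961)^{21}<2$. Therefore $0<\rhrk_\Q M<2\cdot1.961^r$, and
Theorem~\ref{absorb} applies again.

For large $r$ the homology ranks lie strictly between $2^r$ and
$2^{r+1}$. The homology rank of a product of spheres is a power
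of~$2$.
\end{proof}

The subgroup $(\Z/p)^r\subset T^r$ acts freely on the manifold in~(a).
So this one manifold comes exponentially close to Carlsson's bound at
all odd primes.

\begin{example}
The gap of Corollary~\ref{gap} is already violated for $r=72$. Take
$M=M_{12}\wedge M_{12}\wedge M_{12}$. Since
$\binom{26}{13}=10400600<0.62\cdot2^{24}$, the resulting closed
manifold has
\[
  1<\hrk_\Q X/2^{72}<1+2\cdot0.62^3<1.48.
\]
If a boundary is allowed, $r=36$ is enough. Take $M=M_9\wedge M_9$.
By~\eqref{homw}, the compact manifold $\tW$ has rational homology rank
$2^{36}+184756^2$, which is less than $\frac32\cdot2^{36}$.
\end{example}

\begin{corollary}\label{dense}
Let $k$ have characteristic other than~$2$. Consider the numbers
$\hrk_kX/2^r$, where $r\ge1$ and $X$ is a closed simply connected
manifold with a free smooth $T^r$-action. Their closure contains
$[1,\infty)$.
\end{corollary}
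\begin{proof}
Apply Theorem~\ref{absorb} to a wedge of $u$ copies of the complex $M$
used in Theorem~\ref{main}\,(a). The ratio is $1+2u(63/64)^q$, where
$u\ge1$ and $q\ge1$ are arbitrary.
\end{proof}

Any gap that remains above $2^r$ is bounded by a purely algebraic
quantity.

\begin{corollary}\label{allmod}
For every finite semifree module $L$ over $H_*(T^r;\Q)$ there is a
closed simply connected manifold $X$ with a free smooth $T^r$-action
such that $\hrk_\Q X=2^r+2\dim H_*(L)$.
\end{corollary}
\begin{proof}
Combine Proposition~\ref{realise} with Theorem~\ref{absorb}.
\end{proof}

\begin{remark}
The prime $2$ is a real exception to this method. The reduced chains
of a based $T^r$-complex form a perfect complex over
$\F_2[(\Z/2)^r]$. By VandeBogert's theorem~\cite{vand26}, the homology
of such a complex is either zero or of dimension at least~$2^r$. Hence
each manifold of Theorem~\ref{main} has $\hrk_{\F_2}X\ge3\cdot2^r$,
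and for large $r$ its integral homology has exponentially many cyclic
summands of even order. We do not know whether the bound $2^r$ is
stable for free actions of $(\Z/2)^r$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bo-se18}
A.~Boocher and J.~Seiner. \emph{Lower bounds for Betti numbers of
monomial ideals}. J.~Algebra 508 (2018); arXiv:1706.09866.

\bibitem{ca-lu12}
X.~Cao and Z.~L\"u. \emph{M\"obius transform, moment-angle complexes
and Halperin--Carlsson conjecture}. J.~Algebraic Combin. 35 (2012).

\bibitem{carl86}
G.~Carlsson. \emph{Free $(\Z/2)^k$-actions and a problem in
commutative algebra}. In: Transformation Groups, Pozna\'n 1985.
Lecture Notes in Math. 1217, Springer, 1986.

\bibitem{c-e-m90}
H.~Charalambous, E.~G.~Evans and M.~Miller. \emph{Betti numbers for
modules of finite length}. Proc. Amer. Math. Soc. 109 (1990), 63--70.

\bibitem{halp85}
S.~Halperin. \emph{Rational homotopy and torus actions}. In: Aspects
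of Topology. London Math. Soc. Lecture Note Ser. 93, Cambridge Univ.
Press, 1985.

\bibitem{iy-wa18}
S.~B.~Iyengar and M.~E.~Walker. \emph{Examples of finite free
complexes of small rank and small homology}. Acta Math. 221 (2018);
arXiv:1706.02156.

\bibitem{lu-pa11}
Z.~L\"u and T.~Panov. \emph{Moment-angle complexes from simplicial
posets}. Cent. Eur. J. Math. 9 (2011); arXiv:0912.2219.

\bibitem{ru-st22}
H.~R\"uping and M.~Stephan. \emph{Multiplicativity and nonrealizable
equivariant chain complexes}. J.~Pure Appl. Algebra 226 (2022).

\bibitem{usti11}
Yu.~Ustinovsky. \emph{Toral rank conjecture for moment-angle
complexes}. Math. Notes 90 (2011).

\bibitem{vand26}
K.~VandeBogert. \emph{Carlsson's conjecture and the generalized total
rank conjecture in characteristic two}. arXiv:2607.22844.

\bibitem{walk17}
M.~E.~Walker. \emph{Total Betti numbers of modules of finite
projective dimension}. Ann. of Math. 186 (2017); arXiv:1702.02560.

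\bibitem{wall99}
C.~T.~C.~Wall. \emph{Surgery on Compact Manifolds}. Second edition,
Amer. Math. Soc., 1999.

\end{thebibliography}

\end{document}
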